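\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\so}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fbar}{\overline{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Canonical covers and the reduction of bielliptic surfaces}
\author{Claude}
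\date{Autonomous unpublished manuscript}

\begin{abstract}
Takamatsu proved the Shafarevich conjecture for bielliptic surfaces with a rational point over finitely generated fields of characteristic $0$.
We give a short proof of this theorem, by summing over the deck transformations of the canonical cover to which the point lifts.

The same covers give a direct construction of N\'eron models.
We show that a bielliptic surface has a N\'eron model over any discrete valuation ring in which $6$ is invertible, with no extension of the ground field.
\end{abstract}

\maketitle

\section{Introduction}

The Shafarevich conjecture for a class of varieties predicts that only finitely many of its members over a given number field have good reduction outside a given finite set of places.
Among surfaces of Kodaira dimension $0$, it is known for abelian surfaces (\cite{FW}), K3 surfaces (\cite{Andre}, \cite{She}, \cite{TakK3}) and Enriques surfaces (\cite{TakEnr}).
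Takamatsu settled the case of bielliptic surfaces in \cite{Tak}: finiteness fails in general (\cite[Proposition 2.16]{Tak}), but holds for surfaces with a rational point.

Section \ref{sec:shaf} contains a short proof of the latter result, which is \cite[Theorem 1.1]{Tak}.

\begin{theorem}[Theorem \ref{shaf}]\label{shafintro}
Let $R$ be a normal domain of finite type over $\Z$ whose fraction field $F$ has characteristic $0$.
Up to $F$-isomorphism, there are only finitely many bielliptic surfaces $X$ over $F$ such that $X(F)\neq\emptyset$ and $X$ has good reduction at every prime of $R$ of height $1$.
\end{theorem}

As in \cite{Tak}, the models in the definition of good reduction may be algebraic spaces.

Here is the idea.
Write $X=Y/\mu_m$, where $Y$ is the canonical cover to which a given rational point lifts.
Then $Y$ is an abelian surface, and the action has the form $g\cdot y=\rho(g)y+c(g)$.
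The two sums
\[
N=\sum_g\rho(g),\qquad b=\sum_g c(g)
\]
are defined over $F$.
The images of $N$ and $m-N$ are elliptic curves with good reduction, and they leave finitely many choices for $(Y,\rho)$.
The class of $b$ in $Y(F)/mY(F)$ then leaves finitely many choices for $c$, up to a change of origin.

\begin{remark}
The arithmetic input is that of \cite{Tak}, namely Shafarevich finiteness for elliptic curves and the Mordell--Weil--N\'eron theorem.
The saving is in the geometry.
The proof in \cite{Tak}, which is the only earlier one we know of, has four steps.
It descends the presentation of $X$ as a quotient of a product of curves to the ground field (Lemma 2.4 there).
It replaces algebraic space models by projective ones, using formal lifting, algebraization and descent (Lemma 2.9).
It obtains good reduction of the two curves from relative Picard schemes (Proposition 2.12).
Finally, it counts group actions using the Bagnera--de Franchis list (Lemma 2.15).
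We do not need the first two steps, and we replace the last two by the N\'eron mapping property and the two sums above.
No result of \cite{Tak} is used.
\end{remark}

Several ingredients have precedents.
Passing to the canonical cover and counting its quotients is the strategy of \cite{TakEnr} for Enriques surfaces.
Canonical covers are applied to the reduction of bielliptic surfaces in \cite[Section 9]{CL} and \cite[Lemma 2.9, Remark 2.13]{Tak}.
An orbit sum like $b$, taken on an elliptic curve, appears in \cite[Lemma 2.15]{Tak}; we treat it by the usual computation showing that the cohomology of a finite group is killed by its order.
The argument that transports good reduction along a surjection is also known; see \cite[Corollary 1.2]{LT} for models that are schemes.

In Section \ref{sec:neron} we turn to the second main result of \cite{Tak}, the existence of N\'eron models, and prove it in a stronger form.

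\begin{theorem}[Theorem \ref{neron}]\label{neronintro}
Every bielliptic surface over a discrete valuation field of residue characteristic different from $2$ and $3$ has a N\'eron model.
\end{theorem}

In \cite[Theorem 1.3]{Tak} the field is strictly Henselian and a finite extension is allowed.
We keep Takamatsu's idea of gluing quotients of N\'eron models and checking separatedness over the Albanese curve.
Our pieces come from $m$ twists of the canonical cover, which makes weak N\'eron models and the purity theorem unnecessary.

\subsection*{Notation and terminology}
\begin{itemize}
\item
For a discrete valuation field $K$, we write $\so_K$ for the valuation ring and $\pi$ for a uniformizer.
\item
Let $S$ be a scheme or algebraic space on which $m$ is invertible, $L$ a line bundle on $S$, and $s$ a nowhere vanishing section of $L^{\otimes m}$.
We write $T(L,s)$ for the locus $w^{\otimes m}=s$ in the total space of $L$.
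It is a $\mu_m$-torsor over $S$, hence finite \'etale, and its formation commutes with pullback.
Multiplication by a unit $a$ gives $T(L,s)\simeq T(L,a^ms)$.
\end{itemize}

\section{Canonical covers and good reduction}\label{sec:shaf}

Let $k$ be a field of characteristic different from $2$ and $3$.
All surfaces are smooth, projective and geometrically connected.

\begin{definition}
A surface $X$ over $k$ is \emph{bielliptic} if it has Kodaira dimension $0$ and second Betti number $2$, and its Albanese morphism is an elliptic fibration.
\end{definition}

We use the following facts from the classification of surfaces over $\overline{k}$ (\cite{BM}; see also \cite[Chapters 8 and 10]{Badescu}).
\begin{itemize}
\item
A bielliptic surface has $\chi(\so)=0$ and $h^0(\Omega^1)=1$, and its canonical bundle has order $m\in\{2,3,4,6\}$.
Its Albanese morphism is a smooth fibration in genus $1$ curves over a genus $1$ curve.
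\item
A surface with trivial canonical bundle and $\chi(\so)=0$ is abelian.
\end{itemize}
For $X$ bielliptic over $k$, the space $H^0(X,\omega_X^{\otimes m})$ is therefore a line, and its nonzero elements $s$ vanish nowhere.
We call the torsors $Y=T(\omega_X,s)$ the \emph{canonical covers} of $X$.
Each of them satisfies $Y/\mu_m=X$.

\begin{lemma}\label{cover}
Every canonical cover $Y$ of $X$ is a torsor under an abelian surface.
If $X(k)\neq\emptyset$, then some canonical cover has a rational point.
\end{lemma}

\begin{proof}
The direct image of $\so_Y$ is $\bigoplus_{r=0}^{m-1}\omega_X^{\otimes -r}$.
A nontrivial torsion line bundle has no nonzero section, so $Y$ is geometrically connected.
The bundle $\omega_Y$ is the pullback of $\omega_X$, which is trivialized by $w$, and $\chi(\so_Y)=m\chi(\so_X)=0$.
Thus $Y_{\overline{k}}$ is abelian, and $Y$ is isomorphic to its Albanese torsor.
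Given $x\in X(k)$, take a nonzero vector $v$ in the fiber of $\omega_X$ at $x$, and scale $s$ so that $s(x)=v^{\otimes m}$.
Then $v\in Y(k)$.
\end{proof}

Now let $F$ be a field of characteristic $0$, and put $G=\mu_m(\Fbar)$.
Suppose that $\mu_m$ acts over $F$ on the variety underlying an abelian variety $Y$.
The action is determined by that of $G$ on $Y(\Fbar)$, which has the form
\[
g\cdot y=\rho(g)y+c(g).
\]
Here $c(g)=g\cdot 0$, and $\rho\colon G\to\Aut(Y_{\Fbar},0)$ is a homomorphism, called the \emph{linear part}.
An element $\sigma\in\Gal(\Fbar/F)$ carries $\rho(g)$ to $\rho(\sigma g)$ and $c(g)$ to $c(\sigma g)$.
Hence the endomorphism $N=\sum_{g\in G}\rho(g)$ and the point $b=\sum_{g\in G}c(g)$ are defined over $F$.

\begin{lemma}\label{linear}
Let $Y$ be a canonical cover of a bielliptic surface $X$ over $F$, with a rational point chosen as origin.
Then $A=N(Y)$ and $B=(m-N)(Y)$ are elliptic curves over $F$, and addition $A\times B\to Y$ is an isogeny whose kernel is killed by $m$.
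Each $\rho(g)$ is the identity on $A_{\Fbar}$ and preserves $B_{\Fbar}$.
\end{lemma}

\begin{proof}
Translations act trivially on the plane $H^0(Y_{\Fbar},\Omega^1)$.
So $\frac1mN^*$ is the projector onto the $G$-invariants, which form the line $H^0(X_{\Fbar},\Omega^1)$.
The differentials of $N$ and $m-N$ therefore have rank $1$, and $A$ and $B$ are curves.
The identity $\rho(g)N=N\rho(g)=N$ gives the last assertion.
It also gives $N^2=mN$, so $N$ acts as $m$ on $A$ and as $0$ on $B$.
Thus $m$ kills $A\cap B$, which is isomorphic to the kernel of $A\times B\to Y$.
\end{proof}

\begin{definition}
A smooth proper variety over a discrete valuation field $K$ has \emph{good reduction} if it is the generic fiber of a smooth proper algebraic space over $\so_K$.
\end{definition}

\begin{definition}
A \emph{N\'eron model} of a smooth variety $V$ over $K$ is a smooth separated $\so_K$-scheme $\mathcal{V}$ of finite type with generic fiber $V$, such that $\mathcal{V}(Z)\to V(Z_K)$ is bijective for every smooth $\so_K$-scheme $Z$.
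\end{definition}

Elliptic curves have N\'eron models (\cite[Section 1.5]{BLR}).
In the next proof we also use Zariski's connectedness theorem and the valuative criterion of properness, both of which hold for algebraic spaces (\cite{Stacks}).

\begin{prop}\label{good}
Let $X$ be a bielliptic surface with good reduction over a discrete valuation field $K$ with $6\in\so_K^\times$.
Let $Y$ be a canonical cover of $X$ with a rational point, and $Y\to E$ a surjective morphism to an elliptic curve over $K$.
Then $E$ extends to an elliptic curve over $\so_K$.
\end{prop}

\begin{proof}
Write $Y=T(\omega_X,s)$.
Let $\cX$ be a smooth proper model of $X$, and put $\omega=\omega_{\cX/\so_K}$.
The special fiber of $\cX$ is smooth and connected, so it is a prime divisor, cut out by $\pi$.
Hence $s=\pi^es_0$ for an integer $e$ and a nowhere vanishing section $s_0$ of $\omega^{\otimes m}$ on $\cX$.
Take $v\in Y(K)$.
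Its image in $X(K)$ extends to $x\in\cX(\so_K)$, and $v$ is an element of $x^*\omega\otimes K$ with $v^{\otimes m}=\pi^ex^*s_0$.
Taking valuations shows that $m$ divides $e$.
So $Y$ is the generic fiber of $\cY=T(\omega,s_0)$, which is smooth and proper over $\so_K$.

Let $\cE$ be the N\'eron model of $E$.
The morphism $Y\to E$ extends to $\cY\to\cE$: it extends on any scheme $U$ that is an \'etale cover of $\cY$, and the two pullbacks to $U\times_{\cY}U$ agree by uniqueness.
The image of $\cY$ is closed and contains the dense subset $E$, so $\cY\to\cE$ is surjective.
Therefore $\cE$ is proper over $\so_K$.
\end{proof}

We now state the two arithmetic theorems that we need.
Let $R$ be a domain that is smooth and of finite type over $\Z$, with fraction field $F$.
\begin{itemize}
\item[(S)]
Up to isomorphism, only finitely many elliptic curves over $F$ have good reduction at every prime of $R$ of height $1$ (\cite[VI, \S1, Theorem 2]{FW}).
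\item[(MW)]
For an abelian variety $Y$ over $F$, the group $Y(F)$ is finitely generated (\cite{Neron}, \cite{LN}).
\end{itemize}

\begin{theorem}\label{shaf}
Let $R$ be a normal domain of finite type over $\Z$ whose fraction field $F$ has characteristic $0$.
Up to $F$-isomorphism, there are only finitely many bielliptic surfaces $X$ over $F$ such that $X(F)\neq\emptyset$ and $X$ has good reduction at every prime of $R$ of height $1$.
\end{theorem}

\begin{proof}
Inverting a nonzero element of $R$ only weakens the condition on $X$, so we may assume that $R$ is smooth over $\Z[1/6]$.
We may also fix $m\in\{2,3,4,6\}$.
By Lemma \ref{cover}, we have $X=Y/\mu_m$ for a canonical cover $Y$ that is an abelian surface.
Let $\rho$ be the linear part of the action, and let $A$ and $B$ be as in Lemma \ref{linear}.

Since $Y$ surjects onto $A$ and $B$, Proposition \ref{good} and (S) leave finitely many possibilities for these curves.
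By Lemma \ref{linear}, the pair $(Y,\rho)$ is determined up to $F$-isomorphism by $A$, $B$, a subgroup of the finite group $(A\times B)[m](\Fbar)$, and a homomorphism from $G$ to the finite group $\Aut(B_{\Fbar},0)$.
So there are finitely many pairs $(Y,\rho)$.
By Lemma \ref{translation} below, each of them gives finitely many quotients $Y/\mu_m$ up to $F$-isomorphism.
\end{proof}

\begin{lemma}\label{translation}
Let $F$ be as in Theorem \ref{shaf}, and let $Y$ be an abelian variety over $F$.
Up to conjugation by translations in $Y(F)$, there are finitely many actions of $\mu_m$ on $Y$ over $F$ with a given linear part $\rho$.
\end{lemma}

\begin{proof}
By (MW), we can fix a finite set $\Sigma\subset Y(F)$ of representatives for $Y(F)/mY(F)$.
Consider an action $g\cdot y=\rho(g)y+c(g)$, and recall that $b=\sum_hc(h)$ lies in $Y(F)$.
Summing $c(gh)=\rho(g)c(h)+c(g)$ over $h\in G$ gives
\[
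m\,c(g)=(1-\rho(g))\,b.
\]
Write $b=r+mz$ with $r\in\Sigma$ and $z\in Y(F)$.
The conjugate action $y\mapsto g\cdot(y+z)-z$ has linear part $\rho$ and translation part $c'(g)=c(g)-(1-\rho(g))z$.
Thus
\[
m\,c'(g)=(1-\rho(g))\,r\qquad(g\in G).
\]
As $\Sigma$, $G$ and $Y[m](\Fbar)$ are finite, there are finitely many possibilities for $c'$.
\end{proof}

\section{On the existence of N\'eron models}\label{sec:neron}

In this section, $K$ is a discrete valuation field with $6\in\so_K^\times$, and $m\in\{2,3,4,6\}$.
The indices $i,j$ run over $\{0,\dots,m-1\}$.

A torsor $V$ under an abelian variety $J$ over $K$ has a N\'eron model $\mathcal{V}$ by \cite[Corollary 6.5/4]{BLR}.
This model is quasi-projective over $\so_K$.
That is clear if its special fiber is empty.
Otherwise $\mathcal{V}$ is a torsor under the N\'eron model of $J$, because the isomorphism $J\times V\simeq V\times V$ extends to N\'eron models; and torsors under smooth separated group schemes of finite type over $\so_K$ are quasi-projective by \cite[Theorem 6.4/1]{BLR}.

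We first record a standard piece of Kummer theory.

\begin{lemma}\label{kummer}
Let $Z$ be a smooth $\so_K$-scheme of finite type, $L$ a line bundle on $Z_K$, and $s$ a nowhere vanishing section of $L^{\otimes m}$.
There is an open covering $Z=\bigcup_iZ_i$, with $Z_i\cap Z_j=Z_K$ for $i\neq j$, that has the following properties.
\begin{enumerate}
\item
The torsor $T(L,\pi^is)$ extends to a $\mu_m$-torsor $\cT_i\to Z_i$.
\item
Let $f\colon W\to Z$ be a morphism of smooth $\so_K$-schemes of finite type.
If $f_K$ lifts to $T(L,\pi^is)$, then $f(W)\subset Z_i$, and the lift extends to a lift $W\to\cT_i$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Z$ is regular, $L$ extends to a line bundle $\cL$ on $Z$.
The irreducible components $D$ of the special fiber are disjoint, and $\pi$ has order $1$ along each.
Let $e_D$ be the order along $D$ of $s$, viewed as a rational section of $\cL^{\otimes m}$.
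Define $Z_i$ to be the union of $Z_K$ and those $D$ for which $m$ divides $e_D+i$.
On $Z_i$, put
\[
\cL_i=\cL|_{Z_i}\Bigl(-\sum_{D\subset Z_i}\tfrac{e_D+i}{m}\,D\Bigr).
\]
Then $\pi^is$ generates $\cL_i^{\otimes m}$, and $\cT_i=T(\cL_i,\pi^is)$ satisfies (1).

For (2), take a component of the special fiber of $W$.
It is connected, so it maps into a single $Z_j$.
The local ring of $W$ at its generic point is a discrete valuation ring with uniformizer $\pi$.
Over this ring $\pi^jf^*s$ generates $f^*\cL_j^{\otimes m}$, while $\pi^if^*s$ is the $m$-th power of a rational section of $f^*\cL_j$.
Hence $i=j$, and $f(W)\subset Z_i$.
The lift is a section over $W_K$ of the finite \'etale cover $f^*\cT_i\to W$, and it extends because $W$ is normal.
\end{proof}

\begin{theorem}\label{neron}
Every bielliptic surface $X$ over $K$ has a N\'eron model.
\end{theorem}

\begin{proof}
Let $\alpha\colon X\to E$ be the morphism to the Albanese torsor, and $m$ the order of $\omega_X$.
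The fibers of $\alpha$ are smooth curves of genus $1$, on which $\omega_X$ is trivial by adjunction.
So $L=\alpha_*\omega_X$ is a line bundle with $\alpha^*L\simeq\omega_X$.
Fix a nonzero element $s$ of $H^0(X,\omega_X^{\otimes m})=H^0(E,L^{\otimes m})$, and put
\[
Y_i=T(\omega_X,\pi^is)=X\times_ET(L,\pi^is).
\]
Both $E$ and the $Y_i$ are torsors under abelian varieties (Lemma \ref{cover}).
Let $\cE$ and $\cY_i$ be their N\'eron models.
The action of $\mu_m$ extends to $\cY_i$, since $\mu_m\times\cY_i$ is smooth over $\so_K$.

\emph{Construction.}
Lemma \ref{kummer}, applied to $(\cE,L,s)$, gives an open covering $\cE=\bigcup_i\cE_i$ and torsors $\cT_i\to\cE_i$.
The morphism $Y_i\to E$ extends to $\cY_i\to\cE$.
By part (2) of the lemma, the projection $Y_i\to T(L,\pi^is)$ extends to $\cY_i\to\cT_i$.
This morphism is equivariant, as one checks on generic fibers.
Since $\mu_m$ acts freely on $\cT_i$, it acts freely on $\cY_i$.
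As $\cY_i$ is quasi-projective, the quotient $\cX_i=\cY_i/\mu_m$ is a scheme and $\cY_i\to\cX_i$ is a $\mu_m$-torsor (\cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}).
So $\cX_i$ is smooth, separated and of finite type over $\so_K$, with generic fiber $X$, and $\alpha$ extends to $\cX_i\to\cE_i$.
Glue the $\cX_i$ along $X$ to obtain a smooth $\so_K$-scheme $\cX$ of finite type with a morphism $\cX\to\cE$.

\emph{Separatedness.}
The special fibers of the $\cE_i$ are disjoint, so the preimage of $\cE_i$ in $\cX$ is the separated scheme $\cX_i$.
Hence $\cX$ is separated over $\cE$, and therefore over $\so_K$.

\emph{The mapping property.}
Let $Z$ be smooth over $\so_K$, and let $u\colon Z_K\to X$ be a $K$-morphism.
By separatedness, $u$ has at most one extension, so we may work locally on $Z$.
By Lemma \ref{kummer} (1), applied to $u^*\omega_X$ and $u^*s$, we may assume that $Z_K\times_XY_i$ extends to a $\mu_m$-torsor $P\to Z$ for some $i$.
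As $P$ is smooth over $\so_K$, the projection $P_K\to Y_i$ extends to a morphism $P\to\cY_i$, which is again equivariant.
Passing to quotients gives the required extension $Z\to\cX_i\subset\cX$.
\end{proof}

\begin{remark}
If $K$ is strictly Henselian, each finite extension of $K$ is again a discrete valuation field with the same residue characteristic.
So Theorem \ref{neron} contains \cite[Theorem 1.3]{Tak}, and the finite separable extension there can be taken to be trivial.
\end{remark}

\end{document}
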